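\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Hilton-Milner theorem for $\PGL_n(q)$]{A Hilton-Milner theorem for the derangement graph of $\PGL_n(q)$ acting on the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest intersecting sets of $\PGL_n(q)$, acting on the points of the projective space, are the cosets of the stabilizers of points and of hyperplanes. For all but finitely many pairs $(n,q)$, we determine the size and the structure of the largest intersecting sets that lie in no such coset. The answer has a different form when $q=2$. We also show that, for every $n\geq 3$ and every $q$, an arbitrary intersecting set lies in a single such coset after the removal of $O(|\PGL_n(q)|/q^{2n-3})$ elements. The implied constant is absolute, and the bound is best possible up to a factor $O(q)$.
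\end{abstract}

\maketitle

\section{General results}\label{sec:general}

By the Erd\H{o}s-Ko-Rado theorem~\cite{EKR}, when $m>2k$ a largest family of pairwise intersecting $k$-subsets of an $m$-set consists of all the $k$-subsets through one point. Hilton and Milner~\cite{HM} found how large such a family can be if its members have no common point. An optimal family is obtained from the sets through a point by adding one new set and discarding the sets that miss it. This paper treats the corresponding problem for the projective linear groups.

Two elements $g,h$ of a permutation group $G$ \emph{intersect} if $gh^{-1}$ has a fixed point. A set of pairwise intersecting elements is called \emph{intersecting}. Such sets are the independent sets of the \emph{derangement graph}, the Cayley graph of $G$ with respect to the set $\mathcal{D}$ of fixed-point-free elements.

The largest intersecting sets of $\Sym(m)$ are the cosets of point stabilizers~\cite{CK,LM}. Cameron and Ku conjectured a Hilton-Milner theorem for this group, and Ellis~\cite{Ellis} proved it for large $m$. For $\PGL_n(q)$ on the points of $\PG_{n-1}(q)$, the largest intersecting sets were found by Meagher and Spiga for $n=2$~\cite{MS1} and $n=3$~\cite{MS2}, and by Spiga~\cite{Spiga} for every $n$. They are the cosets of the stabilizers of points and of hyperplanes, and we call these cosets \emph{canonical}. See~\cite{LPSX,MSin,MST} for other $2$-transitive groups, and~\cite{EKL,ES,KLS} for intersection theorems in $\GL_n(q)$ with $n$ large.

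The proofs in~\cite{MS1,MS2,Spiga} start from equality in an eigenvalue bound, and so they do not apply to sets below the maximal size. For $n=2$, Plaza~\cite{Plaza} showed that an intersecting set of nearly maximal size lies in a canonical set. Adriaensen~\cite{Ad} obtained this for all sizes above $q^2/\sqrt2+O(q)$, whereas the natural counterexample has only $q(q-1)/2+1$ elements. For $n\geq3$ we know of no earlier result of this kind.

Given a canonical set $C$ and $h\in G\setminus C$, put
\[
C(h)=\{g\in C\mid g\text{ intersects }h\},\qquad [h]=\{h'\in G\setminus C\mid C(h')=C(h)\}.
\]
We call $C(h)\cup[h]$ a \emph{Hilton-Milner set}. Throughout, $N=(q^n-1)/(q-1)$ is the number of points.

\begin{theorem}\label{thm:HM}
There is an absolute constant $N_0$ with the following property. Let $G=\PGL_2(q)$, or let $\PSL_n(q)\leq G\leq\PGL_n(q)$ with $n\geq3$, and suppose that $N\geq N_0$. If $S\subseteq G$ is intersecting and is contained in no canonical set, then
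\[
|S|\leq\frac{|G|}{N}-\frac{|\mathcal{D}|}{N-1}+\kappa,\qquad\text{where }
\kappa=\begin{cases}1&\text{if }q>2,\\ 2^{n-2}&\text{if }q=2.\end{cases}
\]
The sets attaining this bound are exactly the Hilton-Milner sets.
\end{theorem}

For $\PGL_2(q)$ the bound is $q(q-1)/2+1$, and for $\PGL_3(q)$ it is $\frac23q^3(q-1)(q^2-1)+1$. When $q>2$ we have $[h]=\{h\}$, as in the classical theorem. When $q=2$, a whole coset of a group of transvections can be added at the price of one element.

For $n\geq3$ we deduce Theorem~\ref{thm:HM} from a description of all intersecting sets, which has no hypothesis on $q$ or on the size of the set.

\begin{theorem}\label{thm:structure}
There is an absolute constant $K$ such that, for every $n\geq3$, every $q$ and every intersecting set $S\subseteq\PGL_n(q)$, some canonical set $C$ satisfies
\[
|S\setminus C|\leq K\,\frac{|\PGL_n(q)|}{q^{2n-3}}.
\]
\end{theorem}

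The right-hand side is $O(|C|/q^{n-2})$. So an intersecting set is essentially contained in a canonical set as soon as its size is much larger than $|C|/q^{n-2}$. Remark~\ref{rem:sharp} shows that the bound is sharp up to a factor $O(q)$, and hence up to a constant for each fixed $q$.

We have not computed $N_0$. Theorem~\ref{thm:HM} leaves out $\PSL_2(q)$ with $q$ odd, where the Hilton-Milner sets are too small for our argument.

The plan of first proving an approximate result and then making it exact is that of Ellis~\cite{Ellis}. Weighting the classes of derangements is a standard device, used for instance in~\cite{EFP,ES}. The cubic expression in Lemma~\ref{lem:heavy} is related to the third moment argument of Ellis, Filmus and Friedgut~\cite{EFF} for $\Sym(m)$. The main point here is that all large subsets of an intersecting set have nearly the same average in the permutation representation. For $n\geq3$ we combine this with the tensor square of that representation. For $n=2$ this step fails, and we use instead a count of pairs that is just strong enough at the size $q(q-1)/2$, followed by Weil's bound.

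\section{Notation}\label{sec:notation}

Implied constants are absolute, $c$ is a positive absolute constant that may change between occurrences, and $o(1)$ refers to $N\to\infty$. Matrices act on row vectors.

Let $\mathcal{P}$ and $\mathcal{H}$ be the sets of points and of hyperplanes of $\PG_{n-1}(q)$. If $\alpha,\beta$ are both in $\mathcal{P}$ or both in $\mathcal{H}$, we write $C_{\alpha,\beta}=\{g\in G\mid\alpha^g=\beta\}$. These are the canonical sets, and each has $|G|/N$ elements. Let $\pi(g)$ be the number of points fixed by $g$, which is also the number of fixed hyperplanes. As $G$ is $2$-transitive, $\chi=\pi-1$ is an irreducible character. The inverse-transpose automorphism preserves $G$ and $\pi$, and it exchanges the two kinds of canonical sets.

Let $V$ be the Euclidean space of real functions on $\mathcal{P}$ with sum zero. For $\alpha\in\mathcal{P}$ and $H\in\mathcal{H}$, define vectors of $V$ by
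\[
e_\alpha=\one_{\{\alpha\}}-\frac1N\one,\qquad e_H=\omega\Big(\one_H-\frac{|H|}{N}\one\Big),\qquad\text{where }\omega=q^{-(n-2)/2}.
\]
Each of the families $(e_\alpha)$ and $(e_H)$ has Gram matrix $I-J/N$, where $J$ is the all-ones matrix. This matrix is a projection of rank $N-1$, so
\begin{equation}\label{eq:frame}
\sum_{\alpha\in\mathcal{P}}\langle v,e_\alpha\rangle^2=\sum_{H\in\mathcal{H}}\langle v,e_H\rangle^2=\|v\|^2\quad(v\in V).
\end{equation}
Also $|\langle e_\alpha,e_H\rangle|\leq\omega$.

Let $\rho(g)$ be the orthogonal map of $V$ with $\rho(g)e_\alpha=e_{\alpha^g}$ for all $\alpha\in\mathcal{P}\cup\mathcal{H}$. For non-empty $X\subseteq G$, let $A_X$ be the average of $\rho(x)$ over $x\in X$. Linear maps carry the trace inner product and its norm. Thus
\begin{equation}\label{eq:A}
\langle A_X,A_Y\rangle=\frac{1}{|X||Y|}\sum_{x\in X,\,y\in Y}\chi(xy^{-1}),\qquad
\langle A_Xe_\alpha,e_\beta\rangle=\frac{|X\cap C_{\alpha,\beta}|}{|X|}-\frac1N.
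\end{equation}
Since $\|e_\alpha\|\leq1$, the second formula shows that, for a canonical set $C$,
\begin{equation}\label{eq:far}
\|A_X-A_Y\|\geq1\qquad\text{whenever }X\subseteq C\text{ and }Y\subseteq G\setminus C.
\end{equation}

Finally, if $R=\sum_{\sigma\in\Irr(G)}r_\sigma\sigma$ is a class function, then the matrix $(R(xy^{-1}))_{x,y\in G}$ is normal with eigenvalues $|G|r_\sigma/\sigma(1)$. Hence
\begin{equation}\label{eq:mixing}
\Big|\sum_{x\in X,\,y\in Y}R(xy^{-1})\Big|\leq|G|\sqrt{|X||Y|}\,\max_\sigma\frac{|r_\sigma|}{\sigma(1)}.
\end{equation}

\section{Proof of Theorem~\ref{thm:HM}}\label{sec:main}

Besides Theorem~\ref{thm:structure}, we need two propositions. The first takes the place of Theorem~\ref{thm:structure} on the projective line. The second says that a second element outside $C$ is expensive unless it lies in $[h]$. The three proofs are given in Sections~\ref{sec:structure},~\ref{sec:line} and~\ref{sec:two}.

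\begin{proposition}\label{prop:line}
Let $q$ be sufficiently large and let $S\subseteq\PGL_2(q)$ be intersecting, with $|S|\geq q(q-1)/2$. Then $|S\setminus C|\leq5q$ for some canonical set $C$.
\end{proposition}

\begin{proposition}\label{prop:two}
Let $G$ be as in Theorem~$\ref{thm:HM}$, with $N$ sufficiently large. Let $C$ be a canonical set and let $h\in G\setminus C$. Then $[h]$ is an intersecting set of size $\kappa$, and
\[
|C(h')\setminus C(h)|\geq c|C|/n^2\qquad\text{for every }h'\in G\setminus(C\cup[h]).
\]
\end{proposition}

We first record what $2$-transitivity gives.

\begin{lemma}\label{lem:moments}
Let $C$ be canonical, let $h\in G\setminus C$ and suppose $N\geq9$. Then the mean of $\pi(gh^{-1})^2$ over $g\in C$ is at most $3$, and
\[
|C(h)|=\frac{|G|}{N}-\frac{|\mathcal{D}|}{N-1}\geq\frac{|C|}{4}.
\]
\end{lemma}

\begin{proof}
We have $Ch^{-1}=C_{\alpha,\beta}$ with $\alpha\neq\beta$. The $N-1$ sets $C_{\alpha,\gamma}$ with $\gamma\neq\alpha$ are conjugate under $G_\alpha$, and they partition $G\setminus G_\alpha$. So each contains $|\mathcal{D}|/(N-1)$ derangements.

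The mean of $\pi^2$ on $G$ is $2$, so its mean on $C_{\alpha,\beta}$ is at most $2N/(N-1)\leq3$. The mean of $\pi$ is $1$ on $G$ and $2$ on $G_\alpha$, so it is $(N-2)/(N-1)$ on $C_{\alpha,\beta}$. By the Cauchy-Schwarz inequality, $\pi$ is non-zero on at least a quarter of $C_{\alpha,\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:HM}$]
By Proposition~\ref{prop:two} and Lemma~\ref{lem:moments}, a Hilton-Milner set $C(h)\cup[h]$ is intersecting and has the stated size. It is not contained in $C$. Any other canonical set meets $C$ in $o(|C|)$ elements, because $G_\alpha$ has only orbits of unbounded length on the points and hyperplanes other than $\alpha$. Since $|C(h)|\geq|C|/4$, no canonical set contains $C(h)\cup[h]$.

Conversely, let $S$ be intersecting, contained in no canonical set, and at least as large as a Hilton-Milner set. We claim that some canonical set $C$ of $G$ satisfies
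\begin{equation}\label{eq:few}
|S\setminus C|=o(|C|/n^2).
\end{equation}
For $n=2$ we have $|\mathcal{D}|=q^2(q-1)/2$, so $|S|>q(q-1)/2$ and Proposition~\ref{prop:line} applies. For $n\geq3$ we have $|\PGL_n(q):G|\leq n$ and $N\leq2q^{n-1}$. Theorem~\ref{thm:structure} then gives $|S\setminus C|\leq2Kn|C|/q^{n-2}$, and $n^3/q^{n-2}=o(1)$. This proves~\eqref{eq:few}.

Choose $h\in S\setminus C$. If some $h'\in S\setminus C$ is not in $[h]$, then
\[
|S|\leq|C(h)\cap C(h')|+|S\setminus C|\leq|C(h')|-c|C|/n^2+o(|C|/n^2)<|C(h')|,
\]
contrary to our assumption on $|S|$. So $S\subseteq C(h)\cup[h]$, and comparing sizes gives equality.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

In this section $G=\PGL_n(q)$ with $n\geq3$, and $\Lambda=|G|/q^{2n-3}$. By enlarging $K$ we may assume that $N$ is large, so that $\omega$ is small.

We use the following facts on the characters of $\GL_k(q)$; see~\cite{Green}, \cite[Chapter~IV]{Mac} and~\cite{DL}. We write $\circ$ for parabolic induction. Thus, for class functions $f$ on $\GL_j(q)$ and $f'$ on $\GL_{k-j}(q)$, the value $(f\circ f')(g)$ is the sum of $f(g|_U)f'(g|_{\F_q^k/U})$ over the $g$-invariant $j$-subspaces $U$.

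\begin{enumerate}
\item[(a)] The unipotent characters $\chi^\lambda$ are indexed by the partitions $\lambda$ of $k$. Under $\circ$ they multiply as the irreducible characters $\varphi^\lambda$ of the symmetric groups do under induction. We have $\chi^{(k)}=1$ and $\chi^\lambda(1)\geq q^{(k^2-\sum_i\lambda_i^2)/2}$. For $k=n$ we have $\chi^{(n-1,1)}=\chi$.
\item[(b)] If two irreducible characters have disjoint cuspidal supports, then their $\circ$-product is irreducible. Its cuspidal support is the union of the two supports, and, given those supports, it determines the factors.
\item[(c)] Let $k\geq2$ and $T=\F_{q^k}^*\leq\GL_k(q)$. The Deligne-Lusztig character $R_T(1)$ equals $\sum_{i=0}^{k-1}(-1)^i\chi^{(k-i,1^i)}$. If a character $\theta$ of $T$ has $k$ distinct Galois conjugates, then $R_T(\theta)=\pm\gamma_\theta$. Here $\gamma_\theta$ is irreducible and cuspidal of degree $\prod_{i=1}^{k-1}(q^i-1)$, and it determines $\theta$ up to Galois conjugacy.
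\item[(d)] If $g$ has semisimple part $s$, then $R_T(\theta)(g)=0$ unless $s$ is conjugate into $T$. If $s$ is scalar, then $R_T(\theta)(g)=\theta(s)R_T(1)(g)$.
\end{enumerate}

Call a class function $\sum_\sigma r_\sigma\sigma$ on $G$ \emph{negligible} if $r_\sigma=O(\sigma(1)/q^{2n-3})$ for every $\sigma$. Put $\psi=\chi^{(n-2,2)}$ for $n\geq4$, and $\psi=0$ for $n=3$. Every partition of $n$ other than $(n)$, $(n-1,1)$ and $(n-2,2)$ has $\sum\lambda_i^2\leq(n-2)^2+2$. So by~(a), every unipotent character other than $1,\chi,\psi$ has degree at least $q^{2n-3}$. Note also that $\F_q^n$ has at least $q^{2n-4}$ subspaces of dimension $2$.

\begin{lemma}\label{lem:characters}
There are negligible class functions $R_1,R_2,R_3$ on $G$, and $b\in\{1,2\}$, such that:
\begin{enumerate}
\item $1-\chi+R_1$ and $1-\chi+b\psi+R_2$ vanish outside $\mathcal{D}$;
\item $\chi^2=1+2\chi+\zeta$, where $\zeta=\psi+R_3$ is a character containing neither $1$ nor $\chi$.
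\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k\geq2$, choose $\theta$ trivial on $\F_q^*$ and with $k$ distinct conjugates; a character of order $(q^k-1)/(q-1)$ will do. Put $w_k=R_T(1)-R_T(\theta)$. An element of $T$ with an eigenvalue in $\F_q$ is scalar. So by~(d), $w_k$ vanishes on every matrix with an eigenvalue in $\F_q$. All constituents of $w_k$ are trivial on scalars.

By~(c), $w_n=1-\chi+R_1$ with $R_1$ negligible, since $\gamma_\theta(1)\geq q^{n(n-1)/2}/4\geq q^{2n-3}/4$. For $n=3$ take $R_2=R_1$.

For $n\geq4$, the function $w_{n-2}\circ w_2$ also vanishes outside $\mathcal{D}$. When $n=4$ we may assume $q\geq4$, and we choose different cuspidal characters in the two factors. The unipotent part of $w_{n-2}\circ w_2$ is $\sum_\lambda\varphi^\lambda(z)\chi^\lambda$, where $z\in\Sym(n)$ has cycle type $(n-2,2)$. By the Murnaghan-Nakayama rule its coefficients are at most $2$ in absolute value. The coefficients of $1$, $\chi$ and $\psi$ are $1$, $-1$ and $b$, where $b=2$ if $n=4$ and $b=1$ otherwise. Each of the remaining terms has a cuspidal factor. By~(b) these terms are, up to sign, distinct irreducible characters, of degree at least $q^{2n-4}(q-1)$. This gives $R_2$.

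(2) Let $\iota$ be the permutation character of $\GL_2(q)$ on ordered pairs of distinct points of the projective line. Two distinct points of $\PG_{n-1}(q)$ span a unique line, so $\pi^2=\pi+\iota\circ1$, where $1$ is the trivial character of $\GL_{n-2}(q)$.

From the character table of $\PGL_2(q)$ we have $\iota=1+2\,\St+\iota'$, where $\St=\chi^{(1,1)}$. Here $\iota'$ is a sum of distinct irreducible characters of degree at least $q-1$, none of which has the trivial character of $\GL_1(q)$ in its cuspidal support. By~(a),
\[
1\circ1=1+\chi+\psi,\qquad\St\circ1=\chi+\chi^{(n-2,1,1)}.
\]
By~(b), $\iota'\circ1$ is a sum of distinct non-unipotent irreducible characters of degree at least $q^{2n-4}(q-1)$. Therefore $\chi^2=\pi^2-2\chi-1$ has the stated form, with $R_3=2\chi^{(n-2,1,1)}+\iota'\circ1$.
\end{proof}

\begin{lemma}\label{lem:same}
Let $S\subseteq G$ be intersecting and let $X,Y\subseteq S$ be non-empty. Then
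\[
\langle A_X,A_Y\rangle=1+O\Big(\frac{\Lambda}{\sqrt{|X||Y|}}\Big),\qquad
\frac1{|S|^2}\sum_{x,y\in S}\zeta(xy^{-1})=O\Big(\frac{\Lambda}{|S|}\Big).
\]
In particular, $\|A_X-A_Y\|^2=O(\Lambda/\min\{|X|,|Y|\})$.
\end{lemma}

\begin{proof}
No element $xy^{-1}$ with $x,y\in S$ is a derangement. On these elements Lemma~\ref{lem:characters} gives $\chi=1+R_1$ and $\zeta=(R_1-R_2)/b+R_3$. Now apply~\eqref{eq:A} and~\eqref{eq:mixing}. For the last assertion, expand $\|A_X-A_Y\|^2$ and observe that the main terms cancel.
\end{proof}

\begin{lemma}\label{lem:heavy}
There are absolute constants $K_1$ and $c_1>0$ such that, if $S\subseteq G$ is intersecting and $|S|\geq K_1\Lambda$, then $|S\cap C|\geq c_1|S|$ for some canonical set $C$.
\end{lemma}

\begin{proof}
Write $A=A_S$, and let $p$ be the maximum of $|S\cap C|/|S|$ over the canonical sets $C$. For $K_1$ large, Lemma~\ref{lem:same} gives $\|A\|^2\geq1/2$.

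Let $B$ be the average of $\rho(x)\otimes\rho(x)$ over $x\in S$. The mean of $\langle\rho(x),A\rangle$ over $S$ is $\|A\|^2$, and the mean of its square is $\langle B,A\otimes A\rangle$. Hence
\begin{equation}\label{eq:jensen}
\|A\|^4\leq\langle B,A\otimes A\rangle.
\end{equation}
By Lemma~\ref{lem:characters}(2), $V\otimes V$ is the orthogonal sum of three submodules, with characters $1$, $2\chi$ and $\zeta$. Write $B=B_0+B_1+B_2$ accordingly.

The map $B_0$ is the projection onto the invariant line, so $\langle B_0,A\otimes A\rangle=\|A\|^2/(N-1)$.

The number $\|B_2\|^2$ is the mean of $\zeta(xy^{-1})$ over $S\times S$. As $\|A\otimes A\|=\|A\|^2$, Lemma~\ref{lem:same} gives $|\langle B_2,A\otimes A\rangle|=O(\sqrt{\Lambda/|S|})\,\|A\|^2$.

The two copies of $\chi$ come from the points and from the hyperplanes. Put $\mathcal{P}_1=\mathcal{P}$ and $\mathcal{P}_2=\mathcal{H}$, and define $G$-equivariant maps $J_1,J_2\colon V\to V\otimes V$ by
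\[
J_iv=\sum_{\alpha\in\mathcal{P}_i}\langle v,e_\alpha\rangle\,e_\alpha\otimes e_\alpha.
\]
By Schur's lemma $J_i^*J_j=\Gamma_{ij}I$ for some scalars $\Gamma_{ij}$. Taking traces,
\[
(N-1)\Gamma_{ij}=\sum_{\alpha\in\mathcal{P}_i,\ \beta\in\mathcal{P}_j}\langle e_\alpha,e_\beta\rangle^3.
\]
Thus $\Gamma_{11}=\Gamma_{22}=1-2/N$, and $|\Gamma_{12}|\leq\omega$ by~\eqref{eq:frame}. So $\Gamma$ is invertible and the entries $\Gamma^{ij}$ of its inverse are $O(1)$. In particular, the images of $J_1$ and $J_2$ span the submodule with character $2\chi$. The orthogonal projection onto it is $\sum_{i,j}\Gamma^{ij}J_iJ_j^*$, and therefore $B_1=\sum_{i,j}\Gamma^{ij}J_iAJ_j^*$. Now
\[
\langle J_iAJ_j^*,A\otimes A\rangle=\sum_{\alpha\in\mathcal{P}_j,\ \beta\in\mathcal{P}_i}\langle Ae_\alpha,e_\beta\rangle^3.
\]
By~\eqref{eq:frame}, the squares of the numbers $\langle Ae_\alpha,e_\beta\rangle$ in this sum add up to $\|A\|^2$. If $i=j$, these numbers have absolute value at most $p$, by~\eqref{eq:A} and because $p\geq1/N$. If $i\neq j$, they are averages of inner products between a point vector and a hyperplane vector, and so have absolute value at most $\omega$. Hence $|\langle B_1,A\otimes A\rangle|=O(p+\omega)\|A\|^2$.

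Substituting the three estimates in~\eqref{eq:jensen} and dividing by $\|A\|^2$, we get
\[
\tfrac12\leq O\big(N^{-1}+\omega+K_1^{-1/2}+p\big).
\]
For $N$ and $K_1$ large, this bounds $p$ from below.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:structure}$]
We may assume that $|S|>K\Lambda$ and $K\geq K_1$. Take $C$ from Lemma~\ref{lem:heavy}, and put $X=S\cap C$ and $Y=S\setminus C$. If $Y$ is non-empty, then~\eqref{eq:far} and Lemma~\ref{lem:same} give $\min\{|X|,|Y|\}\leq K_2\Lambda$ for an absolute constant $K_2$. Choose $K\geq K_2/c_1$. Then $|X|>K_2\Lambda$, and hence $|Y|\leq K_2\Lambda\leq K\Lambda$.
\end{proof}

\begin{remark}\label{rem:sharp}{\rm
Take three non-collinear points, and let $S$ consist of the elements of $G$ fixing at least two of them. This set is intersecting, and it is the union of three subgroups of order $|G|/(N(N-1))$. Each subgroup is transitive on the points off the corresponding line, so the three have no common fixed point or hyperplane. Hence no canonical set contains all three. A coset that does not contain a subgroup misses at least half of it. Thus $|S\setminus C|\geq|G|/(2N^2)\geq|G|/(8q^{2n-2})$ for every canonical set $C$.}
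\end{remark}

\section{Proof of Proposition~\ref{prop:line}}\label{sec:line}

Here $G=\PGL_2(q)$ and $N=q+1$. We call the elements of $\mathcal{P}\times\mathcal{P}$ \emph{cells}, and we identify $g\in G$ with its graph, a set of $N$ cells. Two distinct elements of $S$ share one or two cells. We call two elements of $G$ \emph{tangent} if they share exactly one.

We use the following facts from the character table of $G$. The elements with exactly one fixed point form a conjugacy class of size $q^2-1$. There are at most two linear characters, and they equal $1$ on this class. The other irreducible characters have degree $q-1$, $q$ or $q+1$, and their values on this class are $-1$, $0$ and $1$ respectively. Those of degree $q-1$ vanish on the elements with exactly two fixed points.

Separating the linear characters and applying~\eqref{eq:mixing} to the rest, we see that the number $T(X,Y)$ of tangent pairs in $X\times Y$ satisfies
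\begin{equation}\label{eq:tangent}
T(X,Y)\leq2|X||Y|/q+(q+1)\sqrt{|X||Y|}.
\end{equation}
Put $s=|S|$ and $\delta=q-1-T(S,S)/s$. If $\sigma$ is irreducible of degree $q-1$, then $s\delta=\sum_{x,y\in S}\sigma(xy^{-1})\geq0$. So $0\leq\delta<q$.

For the rest of the section we assume, for a contradiction, that $|S\setminus C|>5q$ for every canonical set $C$. Let $m_P$ be the number of elements of $S$ containing the cell $P$, and let $m=\max_Pm_P$.

\begin{lemma}\label{lem:degree}
We have $m\leq q+O(\sqrt q)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of elements of $S$ containing a cell $P$ with $m_P=m$, and let $Y=S\setminus X$. Put $f=\one_X/|X|-\one_Y/|Y|$. Since $f$ has sum zero,
\[
\|A_X-A_Y\|^2=\sum_{x,y\in S}f(x)f(y)\big(\chi(xy^{-1})-1\big).
\]
For $x,y\in S$, the last factor is $q-1$ if $x=y$, is $-1$ if $x$ and $y$ are tangent, and is $0$ otherwise. By~\eqref{eq:far} and~\eqref{eq:tangent},
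\[
1\leq\frac{q-1}{|X|}+\frac{q-1}{|Y|}+\frac4q+\frac{2(q+1)}{\sqrt{|X||Y|}}.
\]
Since $|Y|>5q$, this forces $|X|\leq5q$ when $q$ is large. Hence $|Y|\geq q^2/3$. If $m\geq q$, the same inequality now gives $1\leq q/m+O(q^{-1/2})$.
\end{proof}

Call two cells \emph{skew} if they differ in both coordinates. For skew cells $P,P'$, let $k_{PP'}$ be the number of elements of $S$ containing both. If the events that a random element of $S$ contains $P$ and that it contains $P'$ were independent, then $k_{PP'}$ would be $m_Pm_{P'}/s$. The next lemma shows that this is very nearly so. Sums over $P,P'$ run over ordered pairs of skew cells.

\begin{lemma}\label{lem:pairs}
We have $s=q(q-1)/2+O(\sqrt q)$ and
\[
Q:=\sum_{P,P'}\Big(k_{PP'}-\frac{m_Pm_{P'}}{s}\Big)^2=O(q^{5/2}).
\]
Moreover, $k_{PP'}=1$ for at least $(2-o(1))q^3$ pairs $(P,P')$.
\end{lemma}

\begin{proof}
Put $t=2s+\delta$. Counting the cells, and the pairs of cells, that lie on one or on two elements of $S$, we get
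\[
\sum_Pm_P=sN,\qquad\sum_Pm_P^2=sN+2s(s-1)-T(S,S)=st,
\]
\begin{equation}\label{eq:k}
\sum_{P,P'}k_{PP'}=sNq,\qquad\sum_{P,P'}k_{PP'}^2=sNq+2\big(s(s-1)-T(S,S)\big)=s(q^2-q+2s+2\delta).
\end{equation}
In particular $t\leq mN=O(q^2)$. By the Cauchy-Schwarz inequality,
\[
\sum_{P,P'}k_{PP'}m_Pm_{P'}=\sum_{x\in S}\Big(\sum_{P\in x}m_P\Big)^2-\sum_Pm_P^3\geq st^2-mst.
\]
We evaluate $\sum_{P,P'}m_P^2m_{P'}^2$ by starting from all pairs of cells and removing those in a common row or column of $\mathcal{P}\times\mathcal{P}$. By the Cauchy-Schw inequality, the rows account for at least $(st)^2/N$, and so do the columns. Therefore
\[
\sum_{P,P'}m_P^2m_{P'}^2\leq s^2t^2\Big(1-\frac2N\Big)+\sum_Pm_P^4\leq s^2t^2\Big(1-\frac2N\Big)+m^2st.
\]
Expanding the square in $Q$ now gives
\[
Q\leq s(q^2-q+2s+2\delta)-t^2+2t\Big(m-\frac tN\Big)+O(q^2).
\]
We have $t^2\geq4s^2+4s\delta$. Also $t/N\geq q(q-1)/(q+1)\geq q-2$, so $m-t/N=O(\sqrt q)$ by Lemma~\ref{lem:degree}. Hence
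\[
Q+2s\Big(s-\frac{q(q-1)}2\Big)+2s\delta\leq O(q^{5/2}).
\]
The three terms on the left are non-negative. This proves the first two assertions, and it shows that $\delta=O(\sqrt q)$. Finally, by~\eqref{eq:k},
\[
\sum_{P,P'}k_{PP'}(2-k_{PP'})=s(q^2+3q-2s-2\delta)=(2+o(1))q^3,
\]
and the only positive terms on the left are those with $k_{PP'}=1$.
\end{proof}

\begin{lemma}\label{lem:pencil}
There are a cell $P$ and an element $x\in S$ containing $P$ such that at least $0.48q$ elements of $S$ contain $P$ and are tangent to $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pairs}, at least $(2-o(1))q^3$ pairs satisfy both $k_{PP'}=1$ and $|m_Pm_{P'}/s-1|\leq0.01$. We have $s=(\frac12+o(1))q^2$ and $m\leq(1+o(1))q$. So in each such pair the smaller of $m_P$ and $m_{P'}$ lies between $0.49q$ and $0.72q$. A cell belongs to $2q^2$ ordered skew pairs, so at least $q/2$ cells $P$ have $0.49q\leq m_P\leq0.72q$. One of these cells satisfies
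\[
\sum_{P'}\Big(k_{PP'}-\frac{m_Pm_{P'}}s\Big)^2\leq\frac{2Q}{q}=O(q^{3/2}).
\]
For this $P$ and every $P'$ we have $m_Pm_{P'}/s\leq3/2$. Hence
\[
k_{PP'}(k_{PP'}-1)\leq16\,(k_{PP'}-m_Pm_{P'}/s)^2.
\]
Summing over $P'$, we find that only $O(q^{3/2})$ pairs of distinct elements of $S$ through $P$ share a second cell. So one of the $m_P$ elements through $P$ is tangent to all but $O(\sqrt q)$ of the others.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:line}$]
Identify $\mathcal{P}$ with $\F_q\cup\{\infty\}$. After translating and conjugating $S$, we may assume in Lemma~\ref{lem:pencil} that $x=1$ and $P=(\infty,\infty)$. Then $S$ contains the maps $z\mapsto z+u$ for all $u$ in a set $U\subseteq\F_q$ with $|U|\geq0.48q$.

An element of $S$ that moves $\infty$ has the form $z\mapsto b+\Delta/(z-a)$ with $\Delta\neq0$. Put $d=b-a$. This element intersects $z\mapsto z+u$ if and only if $w^2+(u-d)w-\Delta$ has a root $w\in\F_q$. Let $I(d,\Delta)$ be the set of such $u$, so that $U\subseteq I(d,\Delta)$.

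For $q$ odd, $u\in I(d,\Delta)$ means that $(u-d)^2+4\Delta$ is a square. Different pairs $(d,\Delta)$ give different monic square-free quadratics in $u$. For $q$ even and $u\neq d$, it means that $\Tr(\sqrt\Delta/(u-d))=0$, where $\Tr$ is the absolute trace. Different pairs give rational functions whose sum has a simple pole. In both cases Weil's bounds for quadratic character sums and for Kloosterman sums~\cite[Theorems~5.41 and~5.45]{LN} give
\[
|I(d,\Delta)\cap I(d',\Delta')|=q/4+O(\sqrt q)<|U|\qquad\text{for }(d,\Delta)\neq(d',\Delta').
\]
So all the elements of $S$ that move $\infty$ have the same pair $(d,\Delta)$, and there are at most $q$ of them. This contradicts $|S\setminus C_{\infty,\infty}|>5q$.
\end{proof}

\section{Proof of Proposition~\ref{prop:two}}\label{sec:two}

For $n\geq3$ we need a lower bound on the number of derangements with prescribed images at two points. For $n=3$ the exact number is in~\cite[Section~5]{MS2}; see~\cite{Ram} for more general counts of extensions of linear maps. The exception for $q=2$ in the next lemma is the source of the term $2^{n-2}$ in Theorem~\ref{thm:HM}.

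\begin{lemma}\label{lem:count}
Let $n\geq3$, let $a,b,x\in\F_q^n$ be linearly independent, and let $y\notin\langle b\rangle\cup\langle x\rangle$. If $q=2$, assume also that $y\neq a+b+x$. Let $f$ be a monic irreducible polynomial of degree $n$ over $\F_q$. Then at least
\[
\frac{(q-1)^2}2\prod_{i=3}^{n-1}(q^n-q^i)
\]
matrices $g$ with characteristic polynomial $f$ satisfy $ag\in\langle b\rangle$ and $xg\in\langle y\rangle$.
\end{lemma}

\begin{proof}
Let $\xi\in\F_{q^n}$ be a root of $f$. Each $\F_q$-isomorphism $\phi\colon\F_q^n\to\F_{q^n}$ turns multiplication by $\xi$ into a matrix $g$ with characteristic polynomial $f$, and each such $g$ arises $q^n-1$ times. Fix $\lambda,\mu\in\F_q^*$. The conditions $ag=\lambda b$ and $xg=\mu y$ read
\[
\phi(b)=\lambda^{-1}\xi\phi(a),\qquad\phi(y)=\mu^{-1}\xi\phi(x).
\]
There are $q^n-1$ choices for $\phi(a)$. Write $\phi(x)=z\phi(a)$.

Suppose that $y\notin\langle a,b,x\rangle$. We need $1,\xi,z,\xi z$ to be independent. This excludes only the values $z=(c_1+c_2\xi)/(c_3+c_4\xi)$ with $c_i\in\F_q$, and there are at most $q+(q+1)(q^2-q)=q^3$ of them. Each remaining $z$ gives $\prod_{i=4}^{n-1}(q^n-q^i)$ extensions to an isomorphism. So every pair $(\lambda,\mu)$ yields at least $\prod_{i=3}^{n-1}(q^n-q^i)$ matrices.

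Suppose that $y=c_1a+c_2b+c_3x$. Then $z=(c_1+c_2\lambda^{-1}\xi)/(\mu^{-1}\xi-c_3)$, and we need $1,\xi,z$ to be independent. As $1,\xi,\xi^2$ are independent, this can fail only if $z\in\F_q$, and then $\lambda c_1+\mu c_2c_3=0$. By hypothesis $c_1$ and $c_2c_3$ are not both $0$, and for $q=2$ they are not both $1$. So $\lambda c_1+\mu c_2c_3\neq0$ for at least half of the pairs $(\lambda,\mu)$. Each such pair yields $\prod_{i=3}^{n-1}(q^n-q^i)$ matrices.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:two}$]
By duality and translation, we may assume that $h=1$ and $C=C_{\alpha,\beta}$, where $\alpha=\langle a\rangle$ and $\beta=\langle b\rangle$ are distinct points. Then $C\setminus C(h)=C\cap\mathcal{D}$.

Let $E=\{1\}$ if $q>2$. If $q=2$, let $E$ consist of the maps $x\mapsto x+\ell(x)(a+b)$, where $\ell$ is a linear form with $\ell(a)=\ell(b)=0$. These are precisely the elements $h'\in G\setminus C$ for which the image of $h'+1$ lies in $\langle a+b\rangle$. In both cases $|E|=\kappa$, and $E$ is intersecting because it fixes $\alpha$.

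If $q=2$, $g\in C$ and $h'\in E$, then $a(g+1)=a+b$, and so
\[
x(g+h')=(x+\ell(x)a)(g+1)\qquad\text{for all }x.
\]
The map $x\mapsto x+\ell(x)a$ is invertible. So $g+h'$ is singular exactly when $g+1$ is, and $E\subseteq[h]$.

Now let $h'\in G\setminus(C\cup E)$. We show that at least $c|C|/n^2$ derangements in $C$ intersect $h'$. This proves both $[h]=E$ and the required inequality.

\smallskip

Suppose first that $n\geq3$, and represent $h'$ by a matrix. Call a point $\langle x\rangle$ \emph{good} if $a,b,x$ and $y=xh'$ satisfy the hypotheses of Lemma~\ref{lem:count}. If $q>2$, then $h'$ fixes at most $N/3+1$ points. If $q=2$, then $x(h'+1)\notin\langle a+b\rangle$ for at least half of the vectors $x$, because $h'\notin E$. The remaining conditions exclude at most $q+2=o(N)$ points. So at least $N/4$ points are good.

Let $\widehat G$ be the preimage of $G$ in $\GL_n(q)$. It consists of the matrices whose determinant lies in a subgroup of $\F_q^*$ of some index $j\leq n$. Exactly $(q^n-1)/j$ elements of $\F_{q^n}^*$ have norm in this subgroup, and at most $2q^{n/2}$ elements lie in proper subfields. So $\widehat G$ contains all the matrices with characteristic polynomial $f$ for at least $q^n/(2nj)$ irreducible polynomials $f$. These matrices give derangements. Also
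\[
|\widehat G|\leq j^{-1}q^{3n}\prod_{i=3}^{n-1}(q^n-q^i).
\]
By Lemma~\ref{lem:count}, for each good point, the proportion of elements of $G$ that lie in $C\cap\mathcal{D}$ and agree with $h'$ at that point is at least
\[
\frac{(q-1)^2}{4nq^{2n}}\geq\frac1{8nN^2}.
\]
Summing over the good points, we get
\[
\sum_{g\in C\cap\mathcal{D}}\pi(gh'^{-1})\geq\frac{|C|}{32n}.
\]
By Lemma~\ref{lem:moments}, the sum of the squares of these terms is at most $3|C|$. The Cauchy-Schwarz inequality now shows that at least $|C|/(3\cdot32^2n^2)$ of the terms are non-zero.

\smallskip

Suppose finally that $n=2$. At least $q-3$ points $\gamma$ satisfy $\gamma\neq\alpha$, $\gamma^{h'}\neq\beta$ and $\gamma^{h'}\neq\gamma$. For each of them, the set $L_\gamma=\{g\in C\mid\gamma^g=\gamma^{h'}\}$ has $q-1$ elements. These elements move $\alpha$ and $\gamma$. By sharp $3$-transitivity, every other point is fixed by at most one of them. Thus $\sum_{g\in L_\gamma}\pi(g)\leq q-1$. If $u_\gamma$ elements of $L_\gamma$ have exactly one fixed point, it follows that $L_\gamma$ contains at least $(q-1-u_\gamma)/2$ derangements.

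Each element of $C$ lies in at most two of the sets $L_\gamma$, and exactly $q-1$ elements of $C$ have a single fixed point. So $\sum_\gamma u_\gamma\leq2(q-1)$, and the number of derangements in $C$ that intersect $h'$ is at least
\[
\frac{(q-3)(q-1)-2(q-1)}4=\frac{(q-5)(q-1)}4.
\]
Since $|C|=q(q-1)$, the proof is complete.
\end{proof}

\end{document}
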